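\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\reg{\operatorname{reg}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\Proj{\operatorname{Proj}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\q{{\mathfrak q}}
\def\NN{{\mathbb N}}
\def\cO{{\mathcal O}}

\begin{document}

\title[Regularity and the Ratliff-Rush module]{Castelnuovo-Mumford regularity\\ and the Ratliff-Rush module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossi, D.~T. Trung and N.~V. Trung expressed the regularity of the Rees algebra of an $\mm$-primary ideal in a two-dimensional Buchsbaum ring by means of the reduction number $r$ and the Ratliff-Rush filtration. We extend their formula to arbitrary ideals in arbitrary local rings, and we determine exactly how its two ingredients are related. In dimension two the module $\oplus_n \widetilde{I^n}/I^n$ of a Cohen-Macaulay ring is presented in degrees at most $r$, so that its Hilbert function is convex from $r-1$ on. For $r\ge 2$ this is the only restriction on the module, and in dimension at least three there is none. These converses hold in every Cohen-Macaulay local ring, in particular in every regular one.
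\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be an ideal of a Noetherian local ring $(A,\mm)$. The Castelnuovo-Mumford regularity of the Rees algebra $R(I)=\oplus_{n\ge0}I^nt^n$ bounds the reduction number $r_J(I)$ of $I$ with respect to any minimal reduction $J$ \cite{Tr1,Tr2}. If $I$ is a regular ideal, that is, if it contains a non-zerodivisor, the regularity also bounds the range in which the powers of $I$ differ from their Ratliff-Rush closures \cite{RR}
$$\widetilde{I^n}=\bigcup_{k\ge0}I^{n+k}:I^k.$$
Let $s^*(I)$ be the least $m\ge1$ with $\widetilde{I^n}=I^n$ for all $n\ge m$. Our starting point is the following result of Rossi, D.~T. Trung and N.~V. Trung \cite[Theorem 2.4]{RTT}.
\medskip

\noindent{\bf Theorem.} Let $A$ be a two-dimensional Buchsbaum ring of positive depth, $I$ an $\mm$-primary ideal which is not a parameter ideal, and $J$ a minimal reduction of $I$. Then
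$$\reg R(I)=\max\{r_J(I),s^*(I)\}=\min\{n\ge r_J(I)\mid \widetilde{I^n}=I^n\}.$$

The second equality says that if one power beyond the reduction number is Ratliff-Rush closed, then so are all higher powers. For Cohen-Macaulay rings this goes back to Huneke \cite[Proposition 4.3]{HJLS}; see also Mafi \cite{Ma}. In higher dimension, Miranda-Neto and Queiroz \cite[Theorem 4.3]{MQ} gave a sufficient condition for $\reg R(I)=r_J(I)$ in the Cohen-Macaulay case, and Mandal and Priya \cite{MP} bounded $s^*(I)$ in terms of Hilbert coefficients. Two problems remain. What is the formula for an arbitrary ideal? And which Ratliff-Rush filtrations can occur with a given reduction number?

For the first problem we take the closure in the total ring of fractions and denote it by $\widehat{I^n}$. Let $x_1,\dots,x_\ell$ be a superficial sequence which generates a reduction $J$, and let $I_i$ be the image of $I$ in $A/((x_1,\dots,x_i):I^\infty)$. We show that for every regular ideal in every local ring
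$$\reg R(I)=\min\{n\ge r_J(I)\mid \widehat{I_i^n}=I_i^n\text{ for } i=0,\dots,\ell-2\},$$
and that one more condition covers the non-regular ideals (Theorem \ref{formula}). For $\mm$-primary ideals which are not parameter ideals, in Buchsbaum rings of positive depth and any dimension $d\ge2$, the usual closure suffices, and
$$\reg R(I)=\max\{r_J(I),s^*(I_0),\dots,s^*(I_{d-2})\}.$$
We also find all possible values of the terms on the right in the Cohen-Macaulay case (Theorem \ref{tuples}). None of them can be omitted.

Our main result solves the second problem. Let $A$ be Cohen-Macaulay of dimension $d\ge2$, and let $J=(x_1,\dots,x_d)$ be a reduction of an $\mm$-primary ideal $I$. The {\em Ratliff-Rush module} $H(I)=\oplus_{n\ge1}\widetilde{I^n}/I^n$ is a graded module of finite length over $A[X_1,\dots,X_d]$, where $X_j$ acts by $x_j$. It is zero if $r_J(I)\le1$. Fix $A$ and $r\ge2$, and let $M$ be a graded $A[X_1,\dots,X_d]$-module of finite length which lives in positive degrees. We prove (Theorem \ref{main}):
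\medskip

{\em $M\cong H(I)$ for some $I$ and $J$ with $r_J(I)=r$ if and only if $d\ge3$, or $d=2$ and $M$ has a presentation with generators and relations of degree at most $r$.}
\medskip

It follows that a function $h$ of finite support has the form $h(n)=\lambda(\widetilde{I^n}/I^n)$ with $r_J(I)=r$ if and only if $d\ge3$, or $d=2$ and
$$h(n)-2h(n+1)+h(n+2)\ge0\quad\text{for all } n\ge r-1.$$
Thus the theorem quoted above is a consequence of a convexity property, which starts one step before the reduction number and admits no further improvement. In dimension at least three, any finite set of powers can be the set of those which are not Ratliff-Rush closed, even for $r=2$. In particular, the extension of Huneke's result to all dimensions stated in \cite[Proposition 3.1]{MP} does not hold.

The closest work on the realization problem is due to Kumashiro \cite[Theorem 4.1]{Ku}. He showed that every graded submodule of $k[X_1,\dots,X_d]^s$ without elements of degree zero is, up to a free summand, a Sally module. His ring is non-reduced and is built from the module, each generator being encoded as a power of a nilpotent element. We also encode relations as products of generators of the ideal, but our ring is given in advance. Our proof of the general formula is Mumford's induction on hyperplane sections \cite{Mu}, and the formula is closely related to the criterion of \cite[Theorem 4.8]{Tr2}.

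There are four sections. Section 1 contains the general formula and its version for the fiber ring. Section 2 treats ideals with a two-generated reduction. In Section 3 we construct ideals with prescribed relations, and in Section 4 we deduce the classification.

\section{Regularity of the Rees algebra}

All rings are Noetherian, and $\lambda$ denotes length. For a graded $R(I)$-module $M$ we write $H^j(M)=H^j_{R(I)_+}(M)$. Thus $\reg M\le n$ means that $H^j(M)_m=0$ whenever $m+j>n$.

Let $I$ be a regular ideal of a ring $A$ with total ring of fractions $K$. For $n\ge0$ put
$$\widehat{I^n}=\bigcup_{k\ge0}I^{n+k}:_KI^k,$$
so that $\widetilde{I^n}=\widehat{I^n}\cap A$. We recall the standard meaning of these modules.

\begin{Lemma}\label{transform}
Let $I$ be a regular ideal and $n\ge0$. Then $H^0(R(I))=0$,
$$H^0(\Proj R(I),\cO(n))=\widehat{I^n},\qquad H^1(R(I))_n=\widehat{I^n}/I^n.$$
Moreover, $\widehat{I^n}/\widetilde{I^n}$ embeds into $H^1_I(A)$. In particular, $\widehat{I^n}=\widetilde{I^n}$ if $I$ has grade at least two.
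\end{Lemma}

\begin{proof}
Put $R=R(I)$. Since $R_+$ contains a homogeneous non-zerodivisor, $H^0(R)=0$, and the ideal transform of $R$ with respect to $R_+$ is $\bigcup_kR:_{K[t,t^{-1}]}R_+^k$. Its component of degree $n$ is $\widehat{I^n}t^n$. This gives the two formulas by the Serre-Grothendieck correspondence \cite{BS}. In the same way $H^1_I(A)=(\bigcup_kA:_KI^k)/A$, which gives the rest.
\end{proof}

We denote by $\widehat s(I)$ the least $m\ge0$ with $\widehat{I^n}=I^n$ for all $n\ge m$.

From now on in this section, $I$ is an arbitrary proper ideal of a local ring $(A,\mm)$, and $x_1,\dots,x_\ell$ is a superficial sequence of $I$ which generates a reduction $J$. If the residue field is infinite, every minimal reduction has such generators \cite[Lemma 1.2]{RTT}. Put $r=r_J(I)$ and $L_i=(x_1,\dots,x_i)$. By \cite[Theorem 1.3]{RTT} we have $r\le\reg R(I)$ and
\begin{equation}\label{sup}
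I^{n+1}\cap(L_i:x_{i+1})=L_iI^n\qquad(0\le i<\ell,\ n\gg0).
\end{equation}
Let $A_i=A/(L_i:I^\infty)$ and $I_i=IA_i$. Note that $A_\ell=0$. Whenever $A_i=0$, all modules attached to $I_i$ are zero.

\begin{Lemma}\label{section}
Let $0\le i<\ell$. Then $x_{i+1}$ is a non-zerodivisor on $A_i$. For $j\ge1$ and all $m$ there are exact sequences
\begin{multline*}
H^j(R(I_i))_{m-1}\xrightarrow{x_{i+1}}H^j(R(I_i))_m\to H^j(R(I_{i+1}))_m\\
\to H^{j+1}(R(I_i))_{m-1}\xrightarrow{x_{i+1}}H^{j+1}(R(I_i))_m.
\end{multline*}
\end{Lemma}

\begin{proof}
By \eqref{sup}, $L_i:x_{i+1}\subseteq L_i:I^\infty$, which implies the first assertion. Moreover, $I^{n+1}\cap L_{i+1}=L_{i+1}I^n$ for $n\gg0$. This follows from \eqref{sup} if $i+1<\ell$, and from the definition of a reduction if $i+1=\ell$. Hence every $f\in I^n\cap(L_{i+1}:I^\infty)$ satisfies $fI^k\subseteq L_{i+1}I^{n+k-1}$ for $k\gg0$. So the composite of the surjections
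$$R(I)/(x_1t,\dots,x_{i+1}t)\to R(I_i)/(x_{i+1}t)\to R(I_{i+1})$$
has an $R(I)_+$-torsion kernel, and so has the second surjection. It therefore induces isomorphisms on $H^j$ for $j\ge1$. Now take the long exact sequence for multiplication by $x_{i+1}t$ on $R(I_i)$.
\end{proof}

\begin{Theorem}\label{formula}
For $n\ge r$ the following conditions are equivalent:\par
{\rm (i)} $\reg R(I)\le n$;\par
{\rm (ii)} $I^{n+1}\cap(0:I^\infty)=0$ and $\widehat{I_i^n}=I_i^n$ for $i=0,\dots,\ell-2$.\par
\noindent In particular, if $I$ is a regular ideal, then
\begin{align*}
\reg R(I)&=\max\{r,\widehat s(I_0),\dots,\widehat s(I_{\ell-2})\}\\
&=\min\{n\ge r\mid \widehat{I_i^n}=I_i^n\text{ for } i=0,\dots,\ell-2\}.
\end{align*}
\end{Theorem}

\begin{proof}
We have $H^0(R(I))_m=I^m\cap(0:I^\infty)$ and $R(I_0)=R(I)/H^0(R(I))$. Thus (i) holds if and only if $I^{n+1}\cap(0:I^\infty)=0$ and $\reg R(I_0)\le n$. By Lemmas \ref{transform} and \ref{section}, $\reg R(I_{i+1})\le\reg R(I_i)$ and $\widehat s(I_i)\le\max\{\reg R(I_i),0\}$. So (i) implies $\widehat s(I_i)\le n$ for all $i$, and hence (ii).

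Assume (ii). The equality $\widehat{I_i^n}=I_i^n$ also holds for $i=\ell-1$. Indeed, in this case $I_i^{n+k}=x_\ell^kI_i^n$ for all $k$, and $x_\ell$ is a non-zerodivisor on $A_i$. We prove $\reg R(I_i)\le n$ by descending induction on $i$, the case $i=\ell$ being trivial.

Suppose that $\reg R(I_{i+1})\le n$. By Lemma \ref{section}, the map $H^j(R(I_i))_m\to H^j(R(I_i))_{m+1}$ is injective for $j\ge2$ and $m+j>n$. These modules vanish for $m\gg0$, hence for all $m>n-j$. The same lemma gives
\begin{equation}\label{onto}
H^1(R(I_i))_m=x_{i+1}H^1(R(I_i))_{m-1}\qquad(m\ge n).
\end{equation}
Since $H^1(R(I_i))_n=0$, we get $H^1(R(I_i))_m=0$ for $m\ge n$. Thus $\reg R(I_i)\le n$. The formulas follow because $\reg R(I)\ge r$.
\end{proof}

\begin{Corollary}\label{Buchsbaum}
Let $A$ be a Buchsbaum ring of dimension $d\ge2$ with $\depth A>0$. Let $I$ be an $\mm$-primary ideal which is not a parameter ideal, and let $\ell=d$. Then
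\begin{align*}
\reg R(I)&=\max\{r,s^*(I_0),\dots,s^*(I_{d-2})\}\\
&=\min\{n\ge r\mid \widetilde{I_i^n}=I_i^n\text{ for } i=0,\dots,d-2\}.
\end{align*}
\end{Corollary}

\begin{proof}
Since $r\ge1$, Theorem \ref{formula} shows that the three numbers are in non-increasing order. Let $n\ge r$ satisfy $\widetilde{I_i^n}=I_i^n$ for $i\le d-2$, and repeat the induction above. For $i\le d-2$ the ring $A/L_i$ is Buchsbaum of dimension at least two, so that $\mm H^1_\mm(A_i)=0$ \cite{SV}. By \eqref{onto} and Lemma \ref{transform},
$$\widehat{I_i^n}=I_i^n+x_{i+1}\widehat{I_i^{n-1}}\subseteq A_i.$$
Hence $\widehat{I_i^n}=\widetilde{I_i^n}=I_i^n$, and the induction gives $\reg R(I)\le n$.
\end{proof}

The case $d=2$ is \cite[Theorem 2.4]{RTT}. For Cohen-Macaulay rings, the case where the minimum equals $r$ is due to Miranda-Neto and Queiroz \cite[Theorem 4.3]{MQ}. In general rings one cannot use the usual closure, even in dimension two.

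\begin{Example}
The domain $B=k[x^{17-i}y^i\mid i=0,1,3,5,13,14,16,17]$ has regularity $4$ and reduction number $3$ with respect to $J=(x^{17},y^{17})$ \cite[Example 3.2]{HHS}. Let $A$ be its localization at the maximal graded ideal. The associated graded ring of $\mm$ is $B$. Hence $s^*(\mm)=1$ and $r_J(\mm)=3$, whereas $\reg R(\mm)=\reg B=4$.
\end{Example}

The same argument extends the formula of \cite[Theorem 3.8]{RTT} for the fiber ring $F(I)=\oplus_{n\ge0}I^n/\mm I^n$.

\begin{Corollary}
Let $A$ be a standard graded algebra over a field and $I$ a regular ideal generated by forms of degree $\delta\ge1$. Assume that $x_1,\dots,x_\ell$ are forms of degree $\delta$. Then
$$\reg F(I)=\min\{n\ge r\mid (\widehat{I_i^n})_{n\delta}=(I_i^n)_{n\delta}\text{ for } i=0,\dots,\ell-2\}.$$
\end{Corollary}

\begin{proof}
Give $(I^n)_{n\delta+e}t^n$ the weight $e$. The part of weight zero of $R(I)$ is $F(I)$, and $F(I)_+$ generates $R(I)_+$. Hence the local cohomology of $F(I)$ is the part of weight zero of that of $R(I)$. The sequences of Lemma \ref{section} preserve weights, so the proof of Theorem \ref{formula} applies to the parts of weight zero. Finally, $\reg F(I)\ge r$ by \cite[Theorem 3.2]{RTT}.
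\end{proof}

\section{Ratliff-Rush module}

For a regular ideal $I$ of a ring $A$ put
$$H(I)=\bigoplus_{n\ge0}\widehat{I^n}/I^n.$$
By Lemma \ref{transform}, this is a finitely generated $A$-module, and it equals $\oplus_{n\ge1}\widetilde{I^n}/I^n$ if $I$ has grade at least two. Generators $x_1,\dots,x_\ell$ of a reduction make it a graded $A[X_1,\dots,X_\ell]$-module. We say that a graded module is {\em presented in degrees $\le r$} if it is the cokernel of a graded map between free modules generated in degrees $\le r$.

The proof of the next result is a form of Castelnuovo's base-point-free pencil trick.

\begin{Theorem}\label{two}
Let $I$ be a regular ideal of a ring $A$. Assume that $I^{r+1}=JI^r$, where $J=(x,y)\subseteq I$ and $r\ge1$. Then $H=H(I)$ is presented in degrees $\le r$ over $A[X,Y]$. For $n\ge r-1$ there is an exact sequence
$$0\to(I^{n+1}:_KJ)/I^n\to H_n\xrightarrow{(-y,\,x)}H_{n+1}^{\oplus2}\xrightarrow{(x,\,y)}H_{n+2}\to0.$$
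\end{Theorem}

\begin{proof}
The ring $R=R(I)$ is a quotient of a free $A[X,Y]$-module generated in degrees $\le r$. We have $H^j_{(X,Y)}=0$ for $j>2$, so $H^2_{(X,Y)}$ is right exact. Since $H^2_{(X,Y)}(A[X,Y])$ vanishes in degrees $\ge-1$, we obtain
\begin{equation}\label{top}
H^1(\Proj R,\cO(n))=H^2(R)_n=0\qquad(n\ge r-1).
\end{equation}
The sections $xt,yt$ generate $\cO(1)$. Hence the Koszul complex $0\to\cO(n)\to\cO(n+1)^{\oplus2}\to\cO(n+2)\to0$ is exact. By \eqref{top} and Lemma \ref{transform},
$$0\to\widehat{I^n}\to(\widehat{I^{n+1}})^{\oplus2}\to\widehat{I^{n+2}}\to0$$
is exact for $n\ge r-1$. It has the subcomplex $I^n\to(I^{n+1})^{\oplus2}\to I^{n+2}$, whose last map is onto because $n+1\ge r$. So the quotient complex $H_n\to H_{n+1}^{\oplus2}\to H_{n+2}\to0$ is exact. The kernel of its first map is $(I^{n+1}:_KJ)/I^n$, since $I^{n+1}:_KJ\subseteq I^{n+1+r}:_KI^{r+1}\subseteq\widehat{I^n}$.

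We have shown that $\Tor_j^{A[X,Y]}(H,A)$ vanishes in degrees $>r$ for $j=0,1$. Hence $H=F/F'$ with $F$ free and generated in degrees $\le r$. The exact sequence
$$\Tor_1^{A[X,Y]}(H,A)\to F'/(X,Y)F'\to F/(X,Y)F$$
shows that $F'$ is generated in degrees $\le r$ as well.
\end{proof}

\begin{Corollary}\label{convex}
Let $(A,\mm)$ be a two-dimensional local ring of positive depth and $J=(x,y)$ a reduction of an $\mm$-primary ideal $I$, with $r=r_J(I)\ge1$. Put $h(n)=\lambda(\widehat{I^n}/I^n)$. Then
$$h(n)-2h(n+1)+h(n+2)=\lambda\big((I^{n+1}:_KJ)/I^n\big)\ge0\qquad(n\ge r-1),$$
and $\reg R(I)\le\max\{r,\,r-1+h(r-1)\}$.
\end{Corollary}

\begin{proof}
The module $H(I)$ is killed by a power of $I$, so it has finite length, and the equality follows from Theorem \ref{two}. For $n\ge r-1$ the differences $h(n)-h(n+1)$ are non-increasing and eventually zero. Hence $h$ decreases strictly from $r-1$ on until it reaches zero, and $\widehat s(I)\le r-1+h(r-1)$. By \eqref{top}, $\reg R(I)\le\max\{r,\widehat s(I)\}$.
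\end{proof}

In particular, if $A$ is Cohen-Macaulay and $I^{r-1}$ is Ratliff-Rush closed, then $\reg R(I)=r$. The bound should be compared with the two-dimensional case of the bound in \cite[Section 3]{MP}, which has $\sum_nh(n)$ in place of $h(r-1)$.

\section{Ideals with prescribed relations}

Let $(A,\mm)$ be a Cohen-Macaulay local ring of dimension $d\ge2$ with residue field $k$, and let $r\ge2$. Fix a parameter ideal $\q=(z_1,\dots,z_d)$ and put $C=A/\q$ and $P=C[X_1,\dots,X_d]$. For a graded $A[X_1,\dots,X_d]$-module $N$ we denote its $(X_1,\dots,X_d)$-torsion submodule by $H^0(N)$.

We call a graded $P$-module {\em diagonal} if it has the form
$$N=(V\otimes_CP)/(f_1,\dots,f_q),\qquad f_\rho=\sum_{j=1}^dX_j^{m_\rho-1}v_{\rho j},$$
where $V$ is a $C$-module placed in degree $1$, the elements $v_{\rho j}$ generate $V$, and $2\le m_\rho\le r$. Given such a module, we shall construct ideals $I\subseteq E$ such that $N$ is a direct summand of $\oplus_nE^n/I^n$.

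Put
$$a=q+1,\quad c=2ra,\quad\beta_\rho=ra+\rho,\quad\gamma_\rho=\beta_\rho+(m_\rho-1)a\qquad(1\le\rho\le q).$$
Let $\Gamma$ be the set of nonzero sums of the numbers $a,\beta_1,\dots,\beta_q$, repetitions allowed. Let $\Gamma_c=\{\alpha\in\Gamma\mid\alpha<c\}$ and
$$\Delta=\{ia\mid1\le i\le r\}\cup\{\beta_\rho+ia\mid1\le\rho\le q,\ 0\le i<m_\rho\}\subseteq\Gamma_c.$$
We have $\beta_\rho+\beta_\sigma>c$, and $0,\beta_1,\dots,\beta_q$ are distinct modulo $a$. Hence every $\alpha\in\Delta$ is such a sum in only one way. Let $|\alpha|$ be the number of its summands. Then $|\alpha|\le r$ and $|\gamma_\rho|=m_\rho$. The uniqueness also shows:
\begin{equation}\label{summand}
\text{if }\alpha,\beta\in\Gamma\text{ and }\alpha+\beta\in\Delta,\text{ then }\alpha,\beta\in\Delta\setminus\{\gamma_1,\dots,\gamma_q\}.
\end{equation}

For $1\le j\le d$ and $0\le\alpha\le2c-2$ consider the monomials
$$y_{j,\alpha}=z_j^{c^2-\alpha}\prod_{i\ne j}z_i^{c\alpha}.$$
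Put $x_j=y_{j,0}=z_j^{c^2}$ and $J=(x_1,\dots,x_d)$. A comparison of exponents gives, for $0<\alpha,\beta<c$ and $i\ne j$,
\begin{equation}\label{rules}
\begin{gathered}
y_{j,\alpha}y_{j,\beta}=x_jy_{j,\alpha+\beta},\qquad y_{i,\alpha}y_{j,\beta}\in\q^2J^2,\\
y_{j,\alpha+\beta}\in\q^2J\quad\text{if }\alpha+\beta\ge c.
\end{gathered}
\end{equation}
With $j$ running from $1$ to $d$, define
$$E_+=(y_{j,\alpha}\mid\alpha\in\Gamma_c),\qquad E=J+E_+,\qquad Q=\q E+(y_{j,\alpha}\mid\alpha\in\Gamma_c\setminus\Delta).$$

\begin{Lemma}\label{E}
We have $E^2=JE$ and $EQ=JQ$. The $C$-module $U=E/(J+Q)$ is free with basis $\{y_{j,\alpha}\mid1\le j\le d,\ \alpha\in\Delta\}$.
\end{Lemma}

\begin{proof}
The first equality follows from \eqref{rules}. So does the following fact for $\alpha,\beta\in\Gamma_c$:
\begin{equation}\label{zero}
y_{i,\alpha}y_{j,\beta}\in JQ\quad\text{unless } i=j\text{ and }\alpha+\beta\in\Delta.
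\end{equation}
Together with \eqref{summand}, this gives $EQ=JQ$.

None of the monomials $y_{j,\alpha}$ with $0\le\alpha<c$ divides another one formally. This is clear for equal indices $j$. For $i\ne j$, the exponent of $z_i$ is greater than $c^2-c$ in $y_{i,\beta}$ and at most $c^2-c$ in $y_{j,\alpha}$. Now fix $y=y_{j,\alpha}=z_1^{e_1}\cdots z_d^{e_d}$ with $\alpha\in\Delta$. The ideal $\mathfrak b=(z_1^{e_1+1},\dots,z_d^{e_d+1})$ contains $\q y$ and all the other monomials, hence also $J+Q$. Since $z_1,\dots,z_d$ is a regular sequence, $\mathfrak b:y=\q$. Thus, in any linear relation in $U$ among the proposed basis elements, the coefficient of $y$ lies in $\q$.
\end{proof}

Put $w_\alpha=\sum_jy_{j,\alpha}$. Let $Z$ be the ideal of all elements $\sum_{\rho,j}c_{\rho j}y_{j,\gamma_\rho}$ with $c_{\rho j}\in A$ and $\sum_{\rho,j}c_{\rho j}v_{\rho j}=0$. Our ideal is
$$I=J+Q+W,\qquad\text{where } W=(w_a,w_{\beta_1},\dots,w_{\beta_q})+Z.$$
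Since $J\subseteq I\subseteq E$, it is $\mm$-primary, and $J$ is a reduction of $I$. We let $X_j$ act by $x_j$.

\begin{Lemma}\label{quotient}
We have $r_J(I)=r$ and $W^{r+1}\subseteq J^rQ$. There is an isomorphism of graded $A[X_1,\dots,X_d]$-modules
$$\bigoplus_{n\ge1}E^n/I^n\cong N\oplus D,$$
where $X_1,\dots,X_{d-1}$ is a regular sequence on $D$.
\end{Lemma}

\begin{proof}
We have $E^n=J^{n-1}E$, and $J^{n-1}/J^n$ is free over $A/J$ on the monomials of degree $n-1$ in $x_1,\dots,x_d$. Therefore
$$T:=\bigoplus_{n\ge1}E^n/J^{n-1}(J+Q)\cong U\otimes_CP,$$
with $U$ placed in degree $1$. Since $EQ=JQ$,
$$I^n=J^{n-1}(J+Q)+\sum_{i=1}^nJ^{n-i}W^i.$$
Thus $S=\oplus_nI^n/J^{n-1}(J+Q)$ is the submodule of $T$ generated by the images of the ideals $W^i$ in $T_i$, $i\ge1$.

By \eqref{summand} and \eqref{zero}, $ZW\subseteq JQ$. Let $\alpha_1,\dots,\alpha_i\in\{a,\beta_1,\dots,\beta_q\}$ have sum $\alpha$. By \eqref{summand}, \eqref{rules} and induction on $i$, we have modulo $J^{i-1}Q$
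$$w_{\alpha_1}\cdots w_{\alpha_i}\equiv\begin{cases}\sum_jx_j^{i-1}y_{j,\alpha}&\text{if }\alpha\in\Delta,\\ 0&\text{otherwise.}\end{cases}$$
In particular, $W^{r+1}\subseteq J^rQ$. Moreover, $S$ is generated by the image of $Z$ in $U$ and by the elements
$$g_\alpha=\sum_jX_j^{|\alpha|-1}y_{j,\alpha}\in T_{|\alpha|}\qquad(\alpha\in\Delta).$$
These have degree at most $r$, so $I^{r+1}=JI^r$. The element $g_{ra}$ has degree $r$, and it is the only generator which involves the basis elements $y_{j,ra}$. Hence $S_r\ne P_1S_{r-1}$ and $I^r\ne JI^{r-1}$. So $r_J(I)=r$.

Write $U=\oplus_{\alpha\in\Delta}U_\alpha$ with $U_\alpha=\oplus_jCy_{j,\alpha}$. The image of $Z$ is the kernel of the surjection $\oplus_\rho U_{\gamma_\rho}\to V$, $y_{j,\gamma_\rho}\mapsto v_{\rho j}$, and this surjection takes $g_{\gamma_\rho}$ to $f_\rho$. Hence $T/S\cong N\oplus D$, where $D$ is the direct sum of the modules $(U_\alpha\otimes_CP)/Pg_\alpha$ for $\alpha\in\Delta\setminus\{\gamma_1,\dots,\gamma_q\}$. The map $P\to U_\alpha\otimes_CP$ given by $g_\alpha$ is injective, and it remains so modulo $X_1,\dots,X_i$ for $i\le d-1$, because its last coordinate is a power of $X_d$. Therefore $X_1,\dots,X_{d-1}$ is a regular sequence on its cokernel.
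\end{proof}

\begin{Lemma}\label{big}
Every reduction $J'$ of $I$ satisfies $r_{J'}(I)\le r$.
\end{Lemma}

\begin{proof}
Put $\nn=E_++\mm J$. By \eqref{rules}, the generators of $E_+$ are nilpotent in the $d$-dimensional ring $F(E)$. The quotient of $F(E)$ by them is therefore the polynomial ring $k[X_1,\dots,X_d]$, whose space of linear forms is $E/\nn$. Hence $J\cap\nn=\mm J$. Moreover, $J'+\nn=E$, because $J'$ is a reduction of $E$. It follows that
$$I=J'+(I\cap\nn)=J'+Q+W+\mm J.$$
By Nakayama's lemma, $I=J'+Q+W$. Lemmas \ref{E} and \ref{quotient} now give $I^{r+1}\subseteq J'I^r+J^rQ$. It suffices to prove $JQ\subseteq J'Q$.

Let $Q_0=Q$. For $1\le e\le c$ let
$$Q_e=\mm Q+\q\,(y_{j,\alpha}\mid\alpha\in\Gamma_c,\ \alpha\ge e)+(y_{j,\alpha}\mid\alpha\in\Gamma_c\setminus\Delta,\ \alpha\ge e).$$
Since $\q^2J\subseteq\mm Q$, we get $\nn Q_e\subseteq JQ_{e+1}$ for $0\le e<c$ from \eqref{summand} and \eqref{rules}. Thus $JQ_e\subseteq(J'+\nn)Q_e\subseteq J'Q+JQ_{e+1}$. As $Q_c=\mm Q$, this yields $JQ\subseteq J'Q+\mm JQ$, and Nakayama's lemma applies.
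\end{proof}

In the following theorem $I_i$ is the image of $I$ in $A/(x_1,\dots,x_i)$. For $i<d$ this agrees with the notation of Section 1. A sequence is {\em filter-regular} on $N$ if each of its members acts injectively in large degrees on $N$ modulo the preceding ones.

\begin{Theorem}\label{construction}
For every diagonal module $N$ there is an $\mm$-primary ideal $I$ with a reduction $J=(x_1,\dots,x_d)$ such that\par
{\rm (i)} $r_J(I)=r$, and $r_{J'}(I)\le r$ for every reduction $J'$ of $I$;\par
{\rm (ii)} $H(I_i)\cong H^0(N/(X_1,\dots,X_i)N)$ for $i=0,\dots,d-2$;\par
{\rm (iii)} $x_1,\dots,x_d$ is a superficial sequence of $I$ if $X_1,\dots,X_{d-1}$ is filter-regular on $N$.
\end{Theorem}

\begin{proof}
Take the ideal constructed above, so that (i) holds. Put $L(I)=\oplus_{n\ge1}A/I^n$, and define $L(E)$ and $L(I_i)$ in the same way. By Lemma \ref{quotient} there is an exact sequence
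$$0\to N\oplus D\to L(I)\to L(E)\to0.$$
Since $E^2=JE$, the initial forms of $x_1,\dots,x_d$ are a regular sequence in the associated graded ring of $E$ \cite{VV}. Hence $X_1,\dots,X_d$ is a regular sequence on $L(E)$, and the above sequence remains exact modulo $X_1,\dots,X_i$. Its middle term then becomes $L(I_i)$.

Let $i\le d-2$. Then $X_{i+1}$ is a non-zerodivisor on $L(E)$ and on $D$ modulo $X_1,\dots,X_i$. So $L(I_i)$ and $N/(X_1,\dots,X_i)N$ have the same torsion submodule, and $X_{i+1}$ has the same kernel on both. Since $J$ is a reduction of $I$, we have $H^0(L(I_i))=\oplus_n\widetilde{I_i^n}/I_i^n=H(I_i)$, which proves (ii). The kernel of $X_{i+1}$ on $L(I_i)$ is $\oplus_n(I_i^{n+1}:x_{i+1})/I_i^n$. Under the hypothesis of (iii) it vanishes in large degrees, so $x_{i+1}$ is superficial for $I_i$. Finally, $x_d$ is superficial for $I_{d-1}$ because it is a non-zerodivisor which generates a reduction.
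\end{proof}

\section{Classification in Cohen-Macaulay rings}

We keep $A$, $r$, $C$ and $P$ as in Section 3. All $P$-modules are graded and finitely generated. We first show that diagonal modules are sufficiently general.

\begin{Lemma}\label{diagonal}
Let $N$ be a $P$-module presented in degrees $\le r$ with $N_n=0$ for $n\le0$. Then $H^0(N)\cong H^0(N')$ for some diagonal module $N'$.
\end{Lemma}

\begin{proof}
If one module is contained in another and the quotient has no torsion, the two have the same $H^0$. We use this three times. Note that $H^0(P/(X_j^e))=0$ because $d\ge2$.

First, write $N=F/F'$, where $F=\oplus_iP(-e_i)$ with $e_i\ge1$ and $F'$ is generated in degrees $\le r$. Embed $P(-e_i)$ into $P(-1)$ by means of $X_1^{e_i-1}$. The cokernel has no torsion. So we may assume that $F$ is generated in degree $1$.

Second, call a relation of degree $m\ge2$ diagonal if it has the form $\sum_jX_j^{m-1}v_j$ with $v_j\in F_1$. This is automatic for $m=2$. Let $f=\sum_jX_jp_j$ be one of the chosen generators of $F'$, of degree $m\ge3$. Add new basis elements $v_1,\dots,v_d$ of degree $1$ to $F$, and add the relations $t_j=p_j-X_j^{m-2}v_j$, which have degree $m-1$. The new module contains $N$, with quotient $\oplus_j(P/(X_j^{m-2}))(-1)$. In it, $f$ can be replaced by the diagonal relation $f-\sum_jX_jt_j=\sum_jX_j^{m-1}v_j$. After finitely many such steps all relations of degree at least two are diagonal.

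Third, let $V$ be the quotient of $F_1$ by the relations of degree $1$, and let $V'\subseteq V$ be generated by the coefficients of the other relations. Replacing $V$ by $V'$ gives a diagonal submodule with quotient $(V/V')\otimes_CP$, which has no torsion.
\end{proof}

The next lemma uses the familiar device of prescribing local cohomology by syzygy modules; compare \cite{EG}.

\begin{Lemma}\label{linear}
Assume that $d\ge3$. Let $M$ be a $P$-module of finite length with $M_n=0$ for $n\le0$. Then $M\cong H^0(N)$ for a $P$-module $N$ presented in degrees $\le2$ with $N_n=0$ for $n\le0$.
\end{Lemma}

\begin{proof}
Write $(-)^*=\Hom_P(-,P)$. Choose a free presentation $F_1\to F_0\to M\to0$ with all generators in positive degrees. Since $M^*=0$, we have an exact sequence $0\to F_0^*\to F_1^*\to Y\to0$ with $\Ext^1_P(Y,P)\cong M$.

Let $Y'=Y_{\ge-2}$. The module $Y/Y'$ has finite length and $\depth P\ge3$. Hence $\Ext^1_P(Y',P)\cong M$. Each $(F_i^*)_{\ge-2}$ is a direct sum of modules $P(1)$ and $(X_1,\dots,X_d)^{e-2}(e)$ with $e\ge2$. The latter are generated in degree $-2$ and have relations of degree $-1$. So $Y'$ has a free resolution $G_\bullet$ in which $G_0$ and $G_1$ are generated in degrees $-2$ and $-1$.

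Let $N$ be the cokernel of $G_0^*\to G_1^*$. Both free modules are generated in degrees $1$ and $2$. The exact sequence $0\to\Ext^1_P(Y',P)\to N\to G_2^*$ shows that $H^0(N)\cong M$.
\end{proof}

\begin{Theorem}\label{main}
Let $(A,\mm)$ be a Cohen-Macaulay local ring of dimension $d\ge2$, and let $r\ge2$. Let $M$ be a graded $A[X_1,\dots,X_d]$-module of finite length with $M_n=0$ for $n\le0$. The following conditions are equivalent:\par
{\rm (i)} there is an $\mm$-primary ideal $I$ with a reduction $J=(x_1,\dots,x_d)$ such that $r_J(I)=r$ and $\oplus_{n\ge1}\widetilde{I^n}/I^n\cong M$, where $X_j$ acts by $x_j$;\par
{\rm (ii)} $d\ge3$, or $d=2$ and $M$ is presented in degrees $\le r$.\par
\noindent In this case one can choose $I$ such that $r_{J'}(I)\le r$ for all reductions $J'$ of $I$.
\end{Theorem}

\begin{proof}
Theorem \ref{two} shows that (i) implies (ii). Assume (ii), and choose the parameter ideal $\q$ such that $\q M=0$. Then $M$ is a $P$-module. We have $M\cong H^0(N)$ for a $P$-module $N$ which lives in positive degrees and is presented in degrees $\le r$: take $N=M$ if $d=2$, and use Lemma \ref{linear} if $d\ge3$. By Lemma \ref{diagonal} we may assume that $N$ is diagonal. Now apply Theorem \ref{construction}.
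\end{proof}

For $e\ge1$ let $B_e$ be the graded $k$-dual of $k[X,Y]/(X,Y)^e$, shifted so that it begins in degree $1$. Dualizing the resolution of $k[X,Y]/(X,Y)^e$, we see that $B_e$ has $e$ generators of degree $1$ and $e+1$ relations of degree $2$ over $k[X,Y]$. Its Hilbert function is $e,e-1,\dots,1$ in the degrees $1,\dots,e$, and $B_e/XB_e$ is concentrated in degree $1$.

\begin{Corollary}\label{functions}
Let $A$ and $r$ be as in Theorem \ref{main}. Let $h(1),h(2),\dots$ be non-negative integers, almost all zero. There is an $\mm$-primary ideal $I$ with a $d$-generated reduction $J$ such that $r_J(I)=r$ and $\lambda(\widetilde{I^n}/I^n)=h(n)$ for all $n\ge1$ if and only if $d\ge3$, or $d=2$ and
$$h(n)-2h(n+1)+h(n+2)\ge0\quad\text{for all } n\ge r-1.$$
\end{Corollary}

\begin{proof}
The condition is necessary by Corollary \ref{convex}. If $d\ge3$, apply Theorem \ref{main} to $M=\oplus_nk(-n)^{h(n)}$. If $d=2$, put $b(n)=h(n)-2h(n+1)+h(n+2)$ and take
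$$M=\bigoplus_{1\le n\le r-2}k(-n)^{h(n)}\ \oplus\ \bigoplus_{e\ge1}B_e(2-r)^{b(e+r-2)}.$$
This module is presented in degrees $\le r$. Its Hilbert function agrees with $h$ for $n\le r-2$. For $n\ge r-1$ both functions have second difference $b(n)$, and both are eventually zero. So they agree everywhere.
\end{proof}

In particular, the bound of Corollary \ref{convex} is attained for all $r\ge2$ and all values of $h(r-1)$. Furthermore, for $n\le r-2$ the equality $\widetilde{I^n}=I^n$ says nothing about the other powers.

\begin{Example}
Let $d=r=2$ and $M=B_e$. Theorem \ref{main} gives an ideal all of whose reduction numbers are at most $2$, while $\reg R(I)=s^*(I)=e+1$. Since $(X,Y)^{e-1}M_1\ne0$, we have $\widetilde I\ne I^e:I^{e-1}$. By \cite[Theorem 1.7]{RTT}, $\widetilde I=I^{n+1}:I^n$ for $n\ge\reg R(I)-1$. So that bound is attained for every $e$, and it cannot be replaced by a function of the reduction numbers, even in $k[[x,y]]$. The counterexample of D.~T. Trung \cite{DT} to the conjecture of Eisenbud and Ulrich had already shown that $\reg R(I)$ can exceed all reduction numbers.
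\end{Example}

\begin{Remark}
It is stated in \cite[Proposition 3.1]{MP} that in every dimension $d\ge2$ the equality $\widetilde{I^m}=I^m$ for one $m\ge r_J(I)$ implies $\widetilde{I^n}=I^n$ for all $n\ge m$. By Corollary \ref{functions} this fails in every Cohen-Macaulay local ring of dimension $d\ge3$: take $r=2$, $h(3)=1$ and $h(n)=0$ otherwise. The argument given there applies \cite[Proposition 4.7]{Tr2} after checking its hypothesis for the first two members of the superficial sequence only.
\end{Remark}

We now determine the possible values of the terms in Corollary \ref{Buchsbaum}. If $r_J(I)\le1$, the associated graded rings of all $I_i$ are Cohen-Macaulay, and $s^*(I_i)=1$.

\begin{Theorem}\label{tuples}
Let $(A,\mm)$ be a Cohen-Macaulay local ring of dimension $d\ge2$. Let $r\ge2$ and $s_0,\dots,s_{d-2}\ge1$ be integers. The following conditions are equivalent:\par
{\rm (i)} there is an $\mm$-primary ideal $I$ with a superficial sequence $x_1,\dots,x_d$ generating a reduction $J$ such that $r_J(I)=r$ and $s^*(I_i)=s_i$ for $i=0,\dots,d-2$;\par
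{\rm (ii)} $s_{i+1}=1$ implies $s_i=1$, for $i=0,\dots,d-3$.
\end{Theorem}

\begin{proof}
That (i) implies (ii) is a case of Sally's descent lemma. Indeed, if $H(I_{i+1})=0$, Lemma \ref{section} gives $H(I_i)_n=x_{i+1}H(I_i)_{n-1}$ for $n\ge1$, and $H(I_i)_0=0$.

Assume (ii). For each $i$ with $s_i\ge2$ let
$$N^{(i)}=k[X_1,\dots,X_i]\otimes_kB_{s_i-1},$$
where $X_{i+1},X_{i+2}$ act on the second factor as $X,Y$, and the remaining variables act as zero. Let $N$ be the direct sum of these modules. It is generated in degree $1$, with relations of degree at most $2$. The coefficients of the relations of degree $2$ generate $V=N_1$, since otherwise $N$ would have a quotient of dimension $d$. Thus $N$ is diagonal. Clearly $X_1,\dots,X_{d-1}$ is filter-regular on $N$.

The module $H^0(N^{(i)}/(X_1,\dots,X_j)N^{(i)})$ is zero for $j<i$, equals $B_{s_i-1}$ for $j=i$, and is concentrated in degree $1$ for $j>i$. By (ii), the module $H^0(N/(X_1,\dots,X_j)N)$ is therefore zero if $s_j=1$, and it has top degree $s_j-1$ if $s_j\ge2$. Theorem \ref{construction} gives the required ideal.
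\end{proof}

Hence each of the $d$ terms in $\max\{r_J(I),s^*(I_0),\dots,s^*(I_{d-2})\}$ can be arbitrarily large while all others are at most $2$. In particular, if $d\ge3$, then $\reg R(I)$ is not bounded by any function of $r_J(I)$ and $s^*(I)$, whatever the Cohen-Macaulay ring.

\begin{Remark}
The ideals of Section 3 are not generated in a single degree when $A$ is a power series ring. We do not know which Ratliff-Rush modules occur for ideals generated by forms of one degree in a polynomial ring.
\end{Remark}

\end{document}
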